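\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\e}{\epsilon}

\title{Thermalization threshold and three-temperature aging\\
of two coupled mean-field glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two aging $p$-spin glasses, coupled linearly with strength $\e$, can settle
at a single effective temperature only above a threshold $\e_c$. We compute
this threshold at weak coupling, where it is linear in the mismatch between
the glasses. For $0<|\e|<\e_c$ the exact two-time equations exclude both
aging regimes originally proposed for the model.

Under the standard multi-scale hypothesis we show that the weak-coupling
solution is unique, and we construct it. Below $\e_c$ it has three
temperatures. The colder glass relaxes first, and the hotter one is cooled
by an amount proportional to $|\e|$.
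\end{abstract}

A mean-field glass quenched below its dynamical transition ages, and its
slow degrees of freedom obey a fluctuation-dissipation relation at an
effective temperature above that of the bath \cite{CK93}. Cugliandolo and
Kurchan \cite{CK96}, and the same authors with Peliti \cite{CKP}, tested the
zeroth law for this temperature by coupling two $p$-spin glasses. They
proposed two long-time ans\"atze. In the \emph{thermalized} one the glasses
share an effective temperature. In the \emph{unthermalized} one each glass
has its own, and the aging cross response vanishes. Thermalization was
observed numerically.

It was later argued that a weak coupling leaves the two temperatures
essentially unchanged and moves them to separate time scales
\cite{CK99,Ku}, and that the cross responses vanish below a critical
coupling \cite{LH}. Recently Cipolloni and Cugliandolo \cite{CC} found that
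the picture of a common temperature fails at weak coupling, although the
subsystems still affect each other. They concluded that a construction with
distinct breaking levels is needed. Such constructions exist for a single
mixed model \cite{CL,Lang} and for the statics of a two-component model
\cite{II}. For the coupled glasses we know of no calculation of the
threshold or of the state below it.

Here we obtain both. The algebraic equations of the thermalized ansatz give
no sign of the threshold, since they remain solvable below it. The selection
comes from a maximum principle for the exact equations, an aging counterpart
of the maximum property of equilibrium mode-coupling theory \cite{GS}.

Let us take two modes $a=1,2$, with $f_a(c)=J_a^2c^{p_a}$ and integer
$p_a\ge3$, in a bath at temperature $T=1/\beta>0$. We write $\bar a$ for the
other mode. The matrices of correlations ${\sf C}$, responses ${\sf R}$ and
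susceptibilities $\chi(t,s)=\int_s^t dt'\,{\sf R}(t,t')$ obey, for $t>s$,
\begin{align}
\partial_t{\sf C}(t,s)&=-\mu(t){\sf C}(t,s)
 +\int_0^t dt'\,\Sigma(t,t'){\sf C}(t',s)
 +\int_0^s dt'\,{\sf D}(t,t'){\sf R}(s,t')^{\rm T},\label{eqC}\\
\partial_t\chi(t,s)&={\sf 1}-\mu(t)\chi(t,s)
 +\int_s^t dt'\,\Sigma(t,t')\chi(t',s).\label{eqchi}
\end{align}
The kernels are diagonal, $D_a=f_a'(C_{aa})$ and
$\Sigma_a=f_a''(C_{aa})R_{aa}$, and ${\sf C}(0,0)={\sf 1}$. The coupling is
$\mu_{12}=\mu_{21}=-\e$. Reversing one mode changes its sign, so we take
$\e>0$. The diagonal entries of $\mu$ enforce $C_{aa}(t,t)=1$:
\begin{equation}
\mu_a(t)=T+\e\,C_{12}(t,t)
 +p_a\int_0^t dt'\,f_a'(C_{aa}(t,t'))R_{aa}(t,t').\label{mu}
\end{equation}
The model of Ref.~\cite{CK96} has $p_1=p_2=p$ and amplitudes $1$ and $K$.

An isolated glass ages for $T<T_d$, where $T_d^2=\max_c(1-c)f'(c)/c$. In the
solution of Ref.~\cite{CK93} its plot of $\chi$ against $C$ is a broken line
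$g_a^*$, with slope $-\beta$ on $[q_a^*,1]$ and slope $-b_a$ on $[0,q_a^*]$.
Here
\begin{equation}
G_a^*=\beta(1-q_a^*),\qquad f_a''(q_a^*)\,G_a^{*2}=1,\qquad
b_a=(p_a-2)\,G_a^*/q_a^*<\beta,\label{free}
\end{equation}
and $q_a^*$ is the larger root. We label the glasses so that $b_1\ge b_2$,
which makes glass 1 the colder.

For the coupled system we consider solutions with the following properties,
which together we call (H).
\begin{itemize}
\item[(H1)] \emph{Quasi-equilibrium.} The $\mu_a(t)$ converge. At fixed
$\tau$, ${\sf C}(t+\tau,t)\to{\sf C}^F(\tau)$ and
$\chi(t+\tau,t)\to\beta[{\sf C}^F(0)-{\sf C}^F(\tau)]$. We write
${\sf Q}={\sf C}^F(\infty)$ and $q_a=Q_{aa}$.
\item[(H2)] \emph{Limiting plots.} There are continuous, concave, strictly
decreasing functions $g_a$ on $[0,1]$ such that
$\sup_{0\le s\le t}|\chi_{aa}(t,s)-g_a(C_{aa}(t,s))|\to0$ as $t\to\infty$.
\item[(H3)] \emph{Loss of memory.} $C_{aa}(t,s)\to0$ as $t\to\infty$ at
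fixed $s$.
\end{itemize}
Both ans\"atze of Ref.~\cite{CK96} are special cases, with $g_a$ straight on
$[0,q_a]$. No scaling form is assumed, and nothing is assumed about the
aging cross functions. Put $x_a=-g_a'$, $G_a=g_a(q_a)$ and $G_a^0=g_a(0)$.
By (H1), $g_a=\beta(1-c)$ on $[q_a,1]$, so $x_a\le\beta$ and $g_a\le\beta$.

For a point $c=(c_1,c_2)\in[0,1)^2$ define
\begin{equation}
\lambda_a(c_a)=\mu_a-\int_{c_a}^1 f_a''x_a,\qquad
{\sf M}(c)=\begin{pmatrix}\lambda_1&-\e\\-\e&\lambda_2\end{pmatrix}.
\end{equation}
We call $c$ a \emph{plateau} if ${\sf M}(c)$ is positive definite and
$\chi(c)\equiv{\sf M}(c)^{-1}$ has diagonal entries $g_a(c_a)$. This is the
static form that Eq.~(\ref{eqchi}) takes between two widely separated time
scales. The standard multi-scale scenario \cite{CK94,CK99,Lang} assigns
different temperatures to separated scales. We use it in the following form,
which allows any number of scales, or a continuum.
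\begin{itemize}
\item[(Z)] For $0<y<\beta$ let $c_a(y)$ be the largest maximizer of
$g_a(c)+yc$, the point at which $x_a$ passes $y$. Then $c(y)$ is a plateau.
\end{itemize}

Our first result holds at any coupling. The others hold for $0<\e\le\e_0$,
with $T$ and the $p_a$ fixed and $(J_1,J_2)$ in a compact set on which both
glasses are below their $T_d$. The number $\e_0>0$ and all error terms are
uniform on that set. Define
\begin{equation}
d=\left(\frac{2\,q_1^*\,G_2^{*3}}{2b_1-b_2}\right)^{1/2},\qquad
\kappa=\frac{p_2\,b_2\,(\beta-b_1)}{q_2^*\,(2\beta-b_2)}\;d .\label{kappa}
\end{equation}

\begin{enumerate}
\item \emph{Absence of the unthermalized regime.} Assume (H) and $q\ne0$.
For every $\e>0$ the aging part of the cross susceptibility is positive. If
both $g_a$ are straight on $[0,q_a]$, their slopes are equal.

\item \emph{Persistence of the temperatures.} Under (H),
$\sup|g_a-g_a^*|=O(\e)$. Moreover, the hotter glass waits for the colder
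one: there is a constant $A$ such that, for large $s$ and any $t>s$,
\begin{equation}
\min_{s\le t'\le t}C_{11}(t',s)\ge\frac{b_2}{b_1}\,q_1^*+A\e
\quad\Longrightarrow\quad C_{22}(t,s)\ge q_2^*-A\e .\label{wait}
\end{equation}

\item \emph{Thermalization threshold.} No solution of
Eqs.~(\ref{eqC})--(\ref{mu}) has the thermalized form if $\e<\e_c$, where
\begin{equation}
\e_c=\frac{b_1-b_2}{\kappa}+O\big((b_1-b_2)^2\big).\label{ec}
\end{equation}
If the mismatch is too large for $\e_c$ to lie in $[0,\e_0]$, the whole
interval counts as below threshold.

\item \emph{Three-temperature regime.} Under (H) and (Z) the plots are
unique. For $\e\ge\e_c$ they are thermalized, with slope $-b_1+O(\e^2)$. For
$\e<\e_c$ there is one intermediate plateau $r$. Both plots then have slope
$-y_1$ on $[r_a,q_a]$ and slope $-y_2$ on $[0,r_a]$. Up to $O(\e^2)$,
\begin{equation}
\begin{gathered}
y_1=b_1,\qquad y_2=b_2+\kappa\e,\qquad q_1=q_1^*,\qquad r_1=0,\\
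q_2-r_2=d\,\e,\qquad q_2-q_2^*=\frac{2b_1-b_2}{2\beta-b_2}\,d\,\e .
\end{gathered}\label{three}
\end{equation}
The two slopes meet exactly at $\e_c$. In all cases the
reparametrization-invariant aging equations have monotone solutions with
these plots.
\end{enumerate}

Let us begin with positivity. Equations (\ref{eqC}) and (\ref{eqchi})
describe the linear process $\dot\phi=-\mu\phi+\int\Sigma\phi+\eta$, with
independent noises $\eta_a$ of covariance $N_a=2T\delta+D_a$. We include the
initial condition in $N_a$ as a kick at $t=0$. For given $\mu_a(t)$, every
term other than $-\mu_a\phi_a$ has a nonnegative coefficient, so iteration
gives $C_{ab},R_{ab}\ge0$.

Let $R_a^c$ be the response of $\phi_a$ with the other mode held fixed. With
products standing for convolutions in time, $R_{12}=\e R_1^cR_{22}$ and
$R_{11}=R_1^c+\e R_1^cR_{21}\ge R_1^c$. Hence $R_{12}\le\e R_{11}R_{22}$,
and likewise with the modes exchanged. We also have
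$C_{ab}=\sum_jR_{aj}N_jR_{bj}^{\rm T}$, so that
$R_{aa}N_aR_{aa}^{\rm T}\le C_{aa}$. It follows that
\begin{align}
\chi_{12}(t,s)&\le\e\,\chi_{11}(t,s)\max_{s\le t'\le t}\chi_{22}(t',s),
\label{cross1}\\
C_{12}(t,t)&\le\e\int_0^t dt'\,
\big[C_{11}(t,t')R_{22}(t,t')+C_{22}(t,t')R_{11}(t,t')\big].\label{cross2}
\end{align}
In particular, under (H) all entries of $\chi$ and $\partial_t\chi$ are
bounded. Since $\chi_{aa}(t,t')$ is monotone in $t'$, it can serve as an
integration variable. For continuous $\varphi$, (H2) then gives, uniformly
in $s$,
\begin{equation}
\int_s^t dt'\,\varphi(C_{aa}(t,t'))R_{aa}(t,t')
=\int_{C_{aa}(t,s)}^1\varphi\,x_a+o(1).\label{subst}
\end{equation}

The points $q$ and $0$ are plateaus. For $q$, put $t=s+\tau$ in
(\ref{eqchi}), average over a unit interval of $\tau$, and let $s\to\infty$
and then $\tau\to\infty$. This gives
${\sf M}(q)\,\beta[{\sf C}^F(0)-{\sf Q}]={\sf 1}$.

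For $0$, note that by (H3) and (\ref{subst}) the weight of
$\Sigma_a(t,\cdot)$ on any bounded interval tends to zero. Therefore
\[
\partial_t\chi_{11}(t,0)=1-\lambda_1(0)G_1^0+\e\chi_{21}(t,0)+o(1).
\]
As $\chi_{11}$ converges and $\chi_{21}$ has a bounded derivative, the right
side tends to zero. Thus $\chi_{21}$ converges, and the right side of its
own equation must also tend to zero. The second column is treated in the
same way, so ${\sf M}(0)\chi(\infty,0)={\sf 1}$. In both cases
${\sf M}^{-1}$ has nonnegative entries, which makes ${\sf M}$ positive
definite.

Each $\lambda_a$ is increasing, hence positive everywhere. Define
\begin{equation}
\Theta_a=\lambda_a-\frac1{g_a},\qquad
E_a(c)=\Theta_a(c_a)-\frac{\e^2}{\lambda_{\bar a}(c_{\bar a})}.
\end{equation}
The plateaus are the solutions of $E_1=E_2=0$. Either coordinate of a
plateau thus determines the other. At a plateau the off-diagonal entry
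$w(c)>0$ of $\chi(c)$ satisfies
\begin{equation}
\lambda_ag_a=1+\e w,\qquad w(1+\e w)=\e g_1g_2,\qquad
\Theta_a=\frac{\e^2g_{\bar a}}{1+\e w}.\label{w}
\end{equation}
Now insert (\ref{subst}) in (\ref{mu}). Using $C^F_{12}(0)=Q_{12}+Tw(q)$ and
$T[1+\e w(q)]=\lambda_a(q_a)(1-q_a)$, we obtain
\begin{equation}
q_a\lambda_a(q_a)=\e\,Q_{12}+G_af_a'(q_a)+p_a\int_0^{q_a}f_a'x_a .
\label{euler}
\end{equation}

Result 1 follows. The aging cross susceptibility is $w(0)-w(q)$, and it is
positive because $w$ increases with $g_1g_2$. Suppose that $x_a$ equals a
constant $y_a$ on $[0,q_a]$. Then $G_a^0=G_a+y_aq_a$ and
$\lambda_a(0)=\lambda_a(q_a)-y_af_a'(q_a)$, while (\ref{euler}) reads
$q_a\lambda_a(q_a)-G_a^0f_a'(q_a)=\e Q_{12}$. Hence
\begin{equation}
0<\e\,[w(0)-w(q)]=\lambda_a(0)G_a^0-\lambda_a(q_a)G_a=\e\,y_aQ_{12},
\qquad a=1,2,
\end{equation}
and the two slopes coincide.

We come to the maximum principle: \emph{under (H) there is no point $c$ with
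$E_1(c)>0$ and $E_2(c)>0$}. Suppose there is one. By continuity we may take
$c_1,c_2>0$. Form a matrix ${\sf V}$ with $V_{aa}=g_a(c_a)$ and with
$V_{\bar aa}$ slightly above $\e g_a/\lambda_{\bar a}$. All entries of
${\sf M}(c){\sf V}-{\sf 1}$ are then positive.

Fix a large $s$, and let $t$ be the first time at which an entry
$\chi_{ab}(t,s)$ reaches $V_{ab}$. By (\ref{subst}),
$\int_s^t\Sigma_a\le\mu_a-\lambda_a(c_a)+o(1)$, so
\[
0\le\partial_t\chi_{ab}\le[{\sf 1}-{\sf M}(c){\sf V}]_{ab}+o(1)<0 .
\]
No such time exists, and $\chi_{aa}(t,s)<g_a(c_a)<G_a^0$ for all $t$. This
contradicts (H2) and (H3).

The principle has two consequences. If $\Theta_2(c_2)>\Theta_2(0)$ for some
$c_2$, both $E_a$ are positive at $(0,c_2)$, and similarly for glass 1.
Therefore
\begin{equation}
\Theta_a(c_a)\le\Theta_a(0)\qquad\text{for all }c_a.\label{notrap}
\end{equation}
Next, put $m_a=f_a''g_a^2$, $u_a=1/m_a-1$ and
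$\rho=\e^2/(\lambda_1\lambda_2)$. Since $d\Theta_a/d\lambda_a=-u_a$, the
Jacobian of $(E_1,E_2)$ with respect to $(\lambda_1,\lambda_2)$ is
continuous. Its diagonal entries are $-u_a$ and its off-diagonal entries are
$\e^2/\lambda_{\bar a}^2$. At a nonzero plateau no direction can increase
both $E_a$. By Gordan's alternative the Jacobian has a nonzero, nonnegative
left null vector. Every nonzero plateau is therefore \emph{marginal}:
\begin{equation}
u_1>0,\qquad u_2>0,\qquad u_1u_2=\rho^2 .\label{marg}
\end{equation}
By (\ref{w}), the equality can also be written
$(1-m_1)(1-m_2)=f_1''f_2''w^4$.

Let us now take the coupling weak and derive result 2. We drop the index $a$
for the moment. By (\ref{cross2}) and (\ref{w}), $Q_{12}=O(\e)$, while
$\Theta(0)$ and $\Theta(q)$ are $O(\e^2)$. The overlap $q$ stays away from
$0$. Otherwise $\Theta(c)-\Theta(0)$ would approach $\beta f'(c)-Tc/(1-c)$,
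which is positive somewhere when $T<T_d$, against (\ref{notrap}). It also
stays away from $1$, because $1/G\le\lambda(q)$ and (\ref{euler}) bounds
$\lambda(q)$.

Put $\nu=f''(q)$ and $v=c/q$, and define
\begin{equation}
\sigma(\gamma)=\frac{(1-\sqrt\nu\,\gamma)^2}{\gamma},\qquad
\Phi(c)=\frac{\nu q\,v}{p-1}\Big[1-(p-1)v^{p-2}+(p-2)v^{p-1}\Big].
\end{equation}
The bracket equals $(1-v)^2\sum_{j=0}^{p-3}(j+1)v^j$, so it is at least
$(1-v)^2$. Concavity makes $x$ nondecreasing, and hence
\[
0\le{\cal N}\equiv\int_0^q\Phi\,dx
=\int_0^q dc\;x\Big[(p-1)f''-\frac{p(p-2)}{q}f'-\frac{\nu}{p-1}\Big].
\]
Here $\int f''x=\lambda(q)-\lambda(0)$ and $\int x=G^0-G$, while $\int f'x$
is given by (\ref{euler}). Substituting, with $f'(q)=\nu q/(p-1)$, we find
the exact sum rule
\begin{equation}
\sigma(G)={\cal N}+\sigma\Big(\frac{G^0}{p-1}\Big)
+(p-1)\Theta(0)-\Theta(q)-(p-2)\frac{\e\,Q_{12}}{q}.\label{sum}
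\end{equation}
Since $f''$ increases, $\lambda(c)\ge\lambda(q)+\nu[G-g(c)]$ on both sides
of $q$. Together with (\ref{notrap}) this gives
\begin{equation}
\Theta(0)\ge\Theta(c)\ge\Theta(q)+\sigma(G)-\sigma(g(c)).\label{low}
\end{equation}

The plot must reach the value $\nu^{-1/2}$. Indeed, (\ref{sum}) and
(\ref{low}) at $c=0$ give $\sigma(G^0/(p-1))-\sigma(G^0)\le O(\e^2)$. If
$G^0<\nu^{-1/2}$, this difference is at least $(p-2)^2/[(p-1)\beta]$, a
contradiction. Choosing $g(c)=\nu^{-1/2}$ in (\ref{low}), we get
$\sigma(G)=O(\e^2)$. By (\ref{sum}), ${\cal N}$ and $\sigma(G^0/(p-1))$ are
then $O(\e^2)$ as well.

Thus $\nu G^2=1+O(\e)$ and $G^0=(p-1)G+O(\e)$. The bound $G^0\le\beta$ gives
$q\ge(p-2)/(p-1)-O(\e)$. This selects the larger, simple root in
(\ref{free}), so $q=q^*+O(\e)$. On $[0,q]$ the distance from $g$ to its
chord is at most $\int qv(1-v)\,dx$, which is $O({\cal N}^{1/2})$ by the
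Cauchy--Schwarz inequality. Hence $g=g^*+O(\e)$.

To obtain (\ref{wait}) we evaluate (\ref{cross2}). The quasi-equilibrium
times contribute $\beta(1-q_1q_2)$ to the integral. At earlier times the
functions $\tilde c_a=q_a-[\chi_{aa}(t,t')-G_a]/b_a$ are nondecreasing in
$t'$ and equal $C_{aa}+O(\e)$. These times contribute
\[
\int(b_2\tilde c_1\,d\tilde c_2+b_1\tilde c_2\,d\tilde c_1)+O(\e)
\le b_1q_1q_2+O(\e).
\]
Subtracting $Tw(q)$ from the resulting bound on $C_{12}^F(0)$ leaves
\[
Q_{12}\le\e\,(G_1q_2+G_2q_1+b_1q_1q_2)+O(\e^2).
\]
By (\ref{w}), $\Theta_2(q_2)=\e^2G_1$ and $\Theta_2(0)=\e^2(G_1+b_1q_1)$, up
to $O(\e^3)$. The sum rule for glass 2 now yields
\begin{equation}
\sigma_2(G_2)\ge\e^2q_1(b_1-b_2)-O(\e^3).\label{gap}
\end{equation}
Contact with a colder glass thus pushes the hotter one away from its own
marginality.

Choose $c$ with $g_2(c)=\nu_2^{-1/2}=G_2^*+O(\e)$. By (\ref{low}) and
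(\ref{gap}), $\Theta_2(c)>\e^2\gamma$, where
$\gamma=G_1+q_1(b_1-b_2)-A'\e$ and $A'$ is a large constant. For $A$ large
enough, the premise of (\ref{wait}) implies $\chi_{11}(t',s)\le\gamma$ on
$[s,t]$. At a first time in this interval with $\chi_{22}=g_2(c)$,
Eqs.~(\ref{eqchi}) and (\ref{cross1}) would give
\[
0\le\partial_t\chi_{22}\le-g_2(c)\,[\Theta_2(c)-\e^2\gamma]+o(1)<0 .
\]
So $\chi_{22}(t,s)<G_2^*+O(\e)$, which proves (\ref{wait}).

We next locate the plateaus of any pair of concave plots within $O(\e)$ of
the $g_a^*$ for which $0$ is a plateau. For an isolated glass,
$\Theta'=x(m-1)/g^2$ and $m$ is log-concave. So $\Theta$ falls, rises until
$q^*$, and then falls to $-\infty$. By (\ref{free}) it returns to the value
$\Theta(0)$ at $q^*$, and nowhere else. At a plateau of the coupled system
$\Theta_a=O(\e^2)$. Each coordinate therefore tends either to $0$ or to
$q_a^*$ as $\e\to0$.

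Fix small neighbourhoods of these two values, and call them \emph{low} and
\emph{high}. They define four zones in the square. In the low interval
$u_a\ge1$ and $1/u_a$ is Lipschitz. In the high interval concavity gives
$x_a\ge b_a-O(\e)$. There $(\ln m_a)'=(p_a-2)/c-2x_a/g_a$ is bounded above
by a negative constant, so $u_a$ increases at a rate bounded below.

Let $P$ be a plateau. Let $c\ne P$ be a point of the same zone, ordered with
respect to $P$, at which $E_1(c)=0$. Write $\Delta$ for increments from $P$
to $c$, and $\bar u_a$ for the mean of $u_a$ over the corresponding range of
$\lambda_a$. Then
\begin{equation}
\bar u_1\Delta\lambda_1=\frac{\e^2\Delta\lambda_2}{\lambda_2\lambda_2^P},
\qquad
E_2(c)=\frac{\lambda_2\lambda_2^P}{\e^2}\,\Delta\lambda_1\,
\big(\rho\rho^P-\bar u_1\bar u_2\big),\label{secant}
\end{equation}
and in particular $\bar u_1\ge0$. In the (low, low) zone the last factor is
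negative, so $0$ is the only plateau there. If $P$ is marginal, we claim
that
\begin{equation}
E_2(c)<0\label{iso}
\end{equation}
in each of the following cases.
\begin{itemize}
\item The zone is (high, high). For $c$ above $P$ the $\bar u_a$ are at
least $u_a^P$ and $\rho<\rho^P$. For $c$ below $P$ these inequalities are
reversed. Equations (\ref{marg}) and (\ref{secant}) give the claim.
\item The zone is (low, high), and $x_1$ is bounded below between the two
points. Then $E_1=0$ gives $\Delta c_1=O(\e^2\Delta c_2)$, so that
$\rho\rho^P/\bar u_1=u_2^P+O(\e^4\Delta c_2)$. On the other hand,
$\bar u_2-u_2^P$ has the sign of $\Delta c_2$ and is of the same order. The
claim follows again.
\end{itemize}
The (high, low) zone is treated by exchanging the modes.

Suppose now that (Z) holds. The points $0$, $c(y)$ and $q$ form an ordered
chain of plateaus. By (\ref{iso}) its only (high, high) member is $q$. It
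cannot meet both mixed zones, whose points are not ordered. Nor can it have
two members $c(y)<c(y')$ in one mixed zone, say (low, high). Between them we
would have $x_1\ge y\ge b_2-O(\e)$, and (\ref{iso}) would apply. The chain
thus has at most one intermediate member $r$, and between consecutive
members the two plots are straight with a common slope.

For plateaus $c<c'$ joined by a common slope $-y$, we have
${\sf M}(c')-{\sf M}(c)=y[{\sf D}(c')-{\sf D}(c)]$. The diagonal of the
identity $\chi(c)-\chi(c')=\chi(c)[{\sf M}(c')-{\sf M}(c)]\chi(c')$ gives
\begin{equation}
c_a'-c_a=g_a(c_a)g_a(c_a')\,\Delta f_a'+w(c)w(c')\,\Delta f_{\bar a}',
\qquad \Delta f_a'=f_a'(c_a')-f_a'(c_a).\label{level}
\end{equation}
Conversely, take a solution of (\ref{level}) and define $w$ and $\lambda_a$
at both ends by (\ref{w}). The matrix with entries
$\chi_{ab}(c)\chi_{ab}(c')$ is invertible, so
$\Delta\lambda_a=y\Delta f_a'$. With the $\mu_a$ fixed at $q$, all the end
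points are therefore plateaus.

Consider first a chain $0<r<q$ with slopes $y_1\ge y_2$. For the moment let
1 denote the glass that is low at $r$. There are six equations:
(\ref{level}) for both modes on both segments, and (\ref{marg}) at $r$ and
at $q$. As $\e\to0$, closeness to the $g_a^*$ gives $y_a\to b_a$, $r_1\to0$
and $\delta\equiv q_2-r_2\to0$. Marginality at $r$ gives
$m_2(r_2)=1-O(\e^4)$. With this, Eq.~(\ref{level}) for glass 2 on the upper
segment becomes
\begin{equation}
\delta^2\Big[\frac{y_1}{g_2(r_2)}-\frac{p_2-2}{2r_2}+O(\delta)\Big]
=\e^2\,g_2(r_2)\,G_2\,(q_1-r_1)+O(\e^4).\label{delta}
\end{equation}
The bracket tends to $(2b_1-b_2)/(2G_2^*)>0$, so $\delta/\e\to d$.

Take $r_1,r_2,q_1,y_1,y_2$ and $\delta/\e$ as the unknowns. Use marginality
at $r$ to eliminate $m_2(r_2)$ from (\ref{delta}) and from marginality at
$q$, and divide these two equations by $\e^2$ and $\e$ respectively. The
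system is then analytic in $\e$, and at $\e=0$ it can be solved in the
following order.
\begin{itemize}
\item The lower segment of glass 1 gives $r_1=0$.
\item Marginality at $r$ gives $r_2=q_2^*$.
\item Marginality at $q$ gives $q_1=q_1^*$, because
$[1-m_2(q_2)]/\e\to d\,(2b_1-b_2)/G_2^*\ne0$.
\item The upper segment of glass 1 gives $y_1=b_1$, and the lower segment of
glass 2 gives $y_2=b_2$.
\item Equation (\ref{delta}) gives $\delta/\e=d$.
\end{itemize}
Each root is simple, so the Jacobian is triangular and invertible. The
implicit function theorem yields a unique branch, analytic in $\e$.

On this branch $r_1$, $q_1-q_1^*$ and $y_1-b_1$ are $O(\e^2)$. Up to
$O(\e^2)$, marginality at $r$ and the lower segment of glass 2 read
\[
\beta(1-r_2)-(\beta-b_1)\delta=f_2''(r_2)^{-1/2},\qquad
y_2=\frac{p_2-2}{r_2\sqrt{f_2''(r_2)}}
=b_2\Big(\frac{q_2^*}{r_2}\Big)^{p_2/2}.
\]
The first gives $r_2-q_2^*=-2(\beta-b_1)\delta/(2\beta-b_2)$, and
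(\ref{three}) follows. In particular,
\begin{equation}
y_1-y_2=b_1-b_2-\kappa\e+O(\e^2)\label{diff}
\end{equation}
decreases strictly with $\e$. We define $\e_c$ as its zero, which gives
(\ref{ec}). The plots are concave with distinct slopes exactly when
$\e<\e_c$. This requires $b_1>b_2$, so the glass that relaxes first is the
colder one.

Consider next the thermalized plots, with common slope $-y$. Here (Z) is not
needed, since $0$ and $q$ are always plateaus. By result 2, $y-b_a=O(\e)$
for both glasses. We may therefore suppose that $b_1-b_2\le A''\e$, for a
large constant $A''$. Equation (\ref{level}) determines the $q_a$ as
analytic functions of $y$ and $\e^2$, with
$\partial_yq_a=q_a^*/[p_a(\beta-b_a)]+O(\e)$. Hence
\begin{equation}
u_a(q_a)=k_a(y-b_a)+O(\e^2),\qquad
k_a=\frac{q_a^*(2\beta-b_a)}{p_a(\beta-b_a)G_a^*}.
\end{equation}
Where both $u_a$ are positive, $\sqrt{u_1u_2}$ grows with $y$ at a rate
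bounded below, whereas $\rho$ and $\partial_y\rho$ are $O(\e^2)$. Thus
(\ref{marg}) has exactly one root, $y=b_1+O(\e^2)$. It exists on both sides
of $\e_c$.

It remains to test this root against the maximum principle. For each high
$c_2$, the equation $E_1=0$ has one low solution $c_1$, which is positive
and $O(\e^2)$. Let $\Gamma$ be the maximum of $E_2$ along this curve. On the
curve $E_2=\Theta_2(c_2)-\Theta_2(0)+O(\e^4)$.

In the high interval $\Theta_2$ has a single maximum, at a distance $O(\e)$
below $q_2$. In that range
$m_2-1=-u_2(q_2)+b_2(q_2-c_2)/G_2^*+O(\e^2)$. Integrating
$\Theta_2'=y(m_2-1)/g_2^2$, we find that the maximum exceeds $\Theta_2(q_2)$
by $u_2(q_2)^2/(2G_2^*)+O(\e^3)$. By (\ref{w}),
$\Theta_2(0)-\Theta_2(q_2)=\e^2b_2q_1^*+O(\e^3)$. Since
$k_2^2\kappa^2=2b_2q_1^*G_2^*+O(\e)$, we obtain
\begin{equation}
\Gamma=\frac{k_2^2}{2G_2^*}\Big[(b_1-b_2)^2-\kappa^2\e^2\Big]+O(\e^3).
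\label{Gamma}
\end{equation}
The corresponding maximum in the (high, low) zone is negative, because
$u_1(q_1)=O(\e^2)$.

If $\Gamma=0$, the maximizing point is a plateau. Stationarity along the
curve makes it marginal. It then solves the six equations above with
$y_1=y_2$, so $\e=\e_c$. Now $\Gamma$ is continuous in $\e$. After reducing
$\e_0$ if necessary, (\ref{Gamma}) shows that it is positive at $\e_c/2$ and
negative at $2\e_c$; if $b_1=b_2$ it is negative throughout. Hence
$\Gamma>0$ below $\e_c$ and $\Gamma<0$ above.

When $\Gamma>0$, lowering $c_1$ slightly from the maximizing point makes
both $E_a$ positive, which is forbidden. This proves result 3, and with
(\ref{diff}) it proves the uniqueness in result 4.

Finally, let us construct the aging functions. Take a segment of slope $-y$
between consecutive plateaus $c<c'$ of the solution just found, keeping $r$
in the chain when $\e=\e_c$. By (\ref{secant}), (\ref{iso}) and the signs of
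the two maxima, the rectangle $[c,c']$ contains no other plateau. On the
corresponding time scale put $\tau=\ln[h(t)/h(s)]$, where $h$ is the clock
of that scale. Dropping the time derivative turns (\ref{eqchi}) into
\begin{equation}
{\sf M}(c')\chi(\tau)={\sf 1}+\int_0^\tau d\Lambda(\tau')\,\chi(\tau-\tau'),
\qquad \Lambda_a(\tau)=\lambda_a(c_a')-\lambda_a(C_{aa}(\tau)),
\label{aging}
\end{equation}
with $\chi_{aa}=g_a(C_{aa})$. We need a solution that rises from $\chi(c')$
to $\chi(c)$.

Since $u_1(c')>0$, there are points $c''<c'$ arbitrarily close to $c'$ with
$E_1=0$. By (\ref{iso}) they have $E_2<0$. Consider the auxiliary problem
\[
\dot\chi={\sf 1}-{\sf M}(c'')\chi
+\int_0^\tau d\tau'\,\dot\Lambda(\tau')\chi(\tau-\tau'),\qquad
\dot\Lambda_a=f_a''(C_{aa})\,\dot\chi_{aa},
\]
with initial values $\chi_{aa}=g_a$ and
$\chi_{\bar aa}=\e g_a/\lambda_{\bar a}$ evaluated at $c''$. Initially
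$\dot\chi=-{\rm diag}(g_aE_a)\ge0$. The equation for $\dot\chi$ has
nonnegative coefficients apart from the diagonal damping, so $\dot\chi\ge0$
at all times. The difference ${\sf W}=\chi(c)-\chi(\tau)$ starts positive,
and obeys $\dot{\sf W}\ge-{\sf M}(c''){\sf W}$ as long as it is nonnegative.
It therefore stays positive. So $\chi$ converges to its value at a plateau
in $[c,c'']$, which must be $c$.

Rescale $\tau$ so that ${\rm tr}\,\chi$ is halfway between its values at
$c'$ and $c$ when $\tau=1$. As $c''\to c'$ the scale factor diverges,
because the initial condition approaches a stationary solution. By Helly's
theorem a subsequence converges to a monotone limit. Its transforms
$\hat\chi(z)=z\int_0^\infty e^{-z\tau}\chi\,d\tau$ and $\hat\Lambda(z)$
satisfy $[{\sf M}(c')-\hat\Lambda(z)]\hat\chi(z)={\sf 1}$. This is
(\ref{aging}), and it also shows that $\chi$ is symmetric. Letting
$z\to\infty$ and $z\to0$ shows that both end values are plateaus. By the
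normalization they are $c'$ and $c$.

For the correlations, set ${\sf Q}(0)=0$ and let
${\sf Z}=\chi(\tau)+y{\sf C}(\tau)$ be constant on each segment. This
defines ${\sf C}(\tau)$ and its plateau values ${\sf Q}(c)$. For $t'<s$ the
two integrands in (\ref{eqC}) combine into a total derivative on each scale,
and that equation becomes
\[
{\sf M}(c'){\sf C}(\tau)=\int_0^\tau d\Lambda(\tau')\,{\sf C}(\tau-\tau')
+{\sf D}(\tau){\sf Z}-y{\sf D}(c){\sf Q}(c)+{\sf I}.
\]
Here ${\sf I}=0$ if $c=0$, and ${\sf I}=y_2{\sf D}(r){\sf Q}(r)$ if $c=r$.
Multiply by $y$ and add (\ref{aging}). Since
$\Lambda(\tau)+y{\sf D}(\tau)=y{\sf D}(c')$, all dependence on $\tau$
cancels, leaving ${\sf M}(c){\sf Q}(c)={\sf D}(c)\chi(c)+{\sf I}$. This is
trivial at $c=0$. At $c=r$ it is the identity
$\chi(0)-\chi(r)=y_2\chi(r){\sf D}(r)\chi(0)$ between plateau values. The
derivation of result 4 is complete.

For the model of Ref.~\cite{CK96}, differentiating (\ref{free}) with respect
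to the amplitude turns (\ref{ec}) into
\begin{equation}
\e_c=\frac{\sqrt{2(p-2)}\;T\,|1-K|}{p\,(1-q^*)\,[(p-1)q^*-(p-2)]}
+O\big((1-K)^2\big).
\end{equation}
As $T\to0$ the coefficient of $|1-K|$ tends to $\sqrt{2(p-1)(p-2)/p}$. For
$p=3$ and $K=0.7$ the leading term is then about $0.35$. This is an
extrapolation beyond the controlled range, but it suggests that the coupling
$\e=0.7$ used in Ref.~\cite{CK96} was above threshold.

The mechanism of thermalization can be read from (\ref{three}). The colder
glass relaxes first and carries with it a layer of the hotter one, of width
$d|\e|$ in correlation. The rest of the hotter glass ages from a lower
plateau, and hence at a lower temperature. The glasses thermalize when this
cooling closes the gap between them. The exclusion of the two original
regimes below $\e_c$ rests only on the exact equations, since either regime
implies (H). The description of what replaces them is conditional: we have
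not proved that a quench satisfies (H) and (Z), and loss of memory is itself
debated for mixed models \cite{FZ}. The clocks $h(t)$, and the phase
boundary at large coupling, remain to be determined.

\end{document}
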